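\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}
\numberwithin{defi}{section}
\newtheorem{lemme}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}

\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\H{{\mathcal H}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\R{{\mathcal R}}
\def\T{{\mathcal T}}
\def\V{{\mathcal V}}
\def\e{\mathrm{e}}
\def\eps{\varepsilon}
\def\tr{\mathrm{Tr}}
\def\dom{\mathrm{dom}\,}
\def\pre{\noindent{\bf Proof: }}
\def\fin{\hfill$\Box$\medskip}
\def\braket#1#2{\langle #1,#2\rangle}
\def\ketbra#1#2{|#1\rangle\langle#2|}

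\title{Decompositions and invariant weights of quantum channels beyond positive recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}
Carbone and Pautrat (\cite{CP}) decomposed the positive recurrent space of a quantum channel and described its invariant states. We extend their theorem to the whole recurrent space, and from states to arbitrary normal semifinite weights, the analogues of $\sigma$-finite measures. Every subinvariant weight is the direct sum of a transient and a recurrent block. The recurrent block is invariant, and the possible recurrent blocks are exactly the weights that implement a canonical automorphism group of the algebra generated by the Kraus operators. In particular, an irreducible recurrent channel has at most one invariant weight up to a scalar. It has one if some nonzero polynomial in its Kraus operators is compact, and may have none otherwise. We also prove that every enclosure splits along the transient, null recurrent and positive recurrent spaces, which answers a question of Girotti, and that the fixed point algebras of recurrent channels are exactly the injective von Neumann algebras.

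\section{Introduction}

One step in the Markovian evolution of an open quantum system is described by a quantum channel $\Phi$, acting on the trace-class operators of a Hilbert space $\H$. A channel plays the part of the transition matrix of a Markov chain, and one would like to split it into irreducible pieces and read its equilibria off these pieces. Baumgartner and Narnhofer did so in finite dimension (\cite{BN}). Carbone and Pautrat treated separable spaces (\cite[Proposition 7.1 and Theorem 7.2]{CP}). They proved that the positive recurrent space $\R_+$, which is spanned by the supports of the invariant states, is an orthogonal sum of minimal enclosures, and that every invariant state has the form $\bigoplus_\beta a_\beta\otimes\rho_\beta$, where the $\rho_\beta$ are the invariant states of the irreducible pieces. Related results and refinements can be found in \cite{DFSU}, \cite{CJ} and \cite{FG}. These descriptions all rely on invariant states, and so say nothing outside $\R_+$.

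For Markov chains, the natural range of the theory is recurrence. By Derman's theorem (\cite{De}), every recurrent class, positive or null, carries an invariant measure which is unique up to a scalar. The transient and recurrent spaces $\T$ and $\R$ of a quantum evolution were introduced and studied in \cite{FR}, \cite{Um} and \cite{GK}. Carbone and Girotti proved that the null recurrent space $\R_0=\R\ominus\R_+$ is an enclosure (\cite{CG}). Girotti then proved that the fixed points of a recurrent channel form an injective von Neumann algebra, and found a recurrent channel with no minimal enclosure (\cite{Gi}). The decomposition of \cite{CP} therefore cannot hold verbatim on $\R$. Infinite invariant weights appear in particular models (see \textit{e.g.} \cite{Fi}), but we know of no general uniqueness or structure theorem for them.

We prove such a theorem here, for every channel on a separable space. Let $h$ be any nonnegative self-adjoint operator, possibly unbounded, with $\Phi(h)\le h$. We show that $h=h_\T\oplus h_\R$ and that $\Phi(h_\R)=h_\R$. We then construct a group of automorphisms $(\sigma_t)$, depending only on $\Phi$, of a central summand $\A Q$ of the algebra $\A$ generated by the Kraus operators on $\R$. The possible blocks $h_\R$ are exactly the solutions of
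\[ h_\R^{it}\,a=\sigma_t(aQ)\,h_\R^{it}\qquad(a\in\A,\ t\in\rr). \]
On the span of the minimal enclosures the solutions are the operators $\bigoplus_\beta a_\beta\otimes h_\beta$. The theorem of \cite{CP} is recovered as the case $\tr\,h=1$, and is not used in the proof. We do not classify the block $h_\T$, which vanishes for states, and which for Markov chains is the subject of Martin boundary theory.

The usual tools are missing on $\R_0$. There is no invariant state to which a mean ergodic theorem could be applied. Also, two unbounded weights cannot be compared through their sum, since their domains may intersect trivially. We show instead that a subinvariant weight of a recurrent channel is an increasing limit of trace-class operators whose defect of invariance is arbitrarily small in trace norm, and we compare the approximations.

The paper proceeds in the following order. Section \ref{sec_weights} introduces weights. Section \ref{sec_recurrence} contains the potential theory we need, and answers a question of \cite{Gi} on the position of enclosures with respect to $\T$, $\R_0$ and $\R_+$. Section \ref{sec_transient} separates the transient block from the recurrent one. Section \ref{sec_invariant} treats recurrent channels, including uniqueness and existence in the irreducible case. The main results, Theorems \ref{theo_flow} and \ref{theo_blocks}, are in section \ref{sec_main}. The examples of section \ref{sec_examples} show that the new phenomena allowed by these theorems do occur.

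\section{Weights and quantum channels}\label{sec_weights}

This section fixes notation and extends the action of a channel to unbounded operators. The Hilbert space $\H$ is separable, its scalar product is linear on the right, and scalars are identified with multiples of the identity. A quantum channel and its adjoint are written
\[ \Phi(\rho)=\sum_{i\in I}V_i\rho V_i^*,\qquad \Phi^*(X)=\sum_{i\in I}V_i^*XV_i,\qquad \sum_{i\in I}V_i^*V_i=1, \]
with $I$ countable. If only $\sum_iV_i^*V_i\le1$, we speak of a subchannel. For a finite word $w=i_1\ldots i_n$, possibly empty, we put $V_w=V_{i_1}\cdots V_{i_n}$.

An enclosure is a closed subspace $\V$ with $V_i\V\subset\V$ for all $i$. We write $P_\V$ for its projection, and $\Phi_{|\V}$ for the channel with Kraus operators $V_{i|\V}$. A nonzero enclosure is minimal if it contains no other nonzero enclosure, and $\Phi$ is irreducible if $\H$ is minimal.

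\begin{defi}
A form is a lower semicontinuous quadratic form $h:\H\to[0,\infty]$. Its domain is $\dom h=\{\xi\,|\,h[\xi]<\infty\}$. A weight is a form with dense domain.
\end{defi}

A form is the same thing as a nonnegative self-adjoint operator on the closure of $\dom h$, which we also denote by $h$, with $h[\xi]=\|h^{1/2}\xi\|^2$. Thus $\dom h$ always means the domain of $h^{1/2}$. Forms are added and ordered pointwise. The resolvent $(s+h)^{-1}$, $s>0$, is extended by zero on $(\dom h)^\perp$. The support of $h$ is the orthogonal complement of $\{\xi\,|\,h[\xi]=0\}$, its projection is $P_h$, and $h$ is faithful if $P_h=1$. For a weight, $h^{it}$ is taken to be zero on the kernel of $h$, also for $t=0$.

For a bounded operator $x=\sum_j\ketbra{\xi_j}{\xi_j}\ge0$ we put
\[ h(x)=\sum_jh[\xi_j]=\sup_n\tr(b_nx), \]
where $(b_n)$ is any sequence of bounded nonnegative operators increasing to $h$. The map $x\mapsto h(x)$ is countably additive, increasing, and lower semicontinuous for the weak operator topology. In this way our weights are exactly the normal semifinite weights on $\B(\H)$. We extend $\Phi$ and $\Phi^*$ to forms by
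\[ \Phi(h)[\xi]=\sum_ih[V_i^*\xi],\qquad \Phi^*(h)[\xi]=\sum_ih[V_i\xi]. \]
Then $\Phi(h)(x)=h(\Phi^*(x))$, so $\Phi(h)$ does not depend on the choice of Kraus operators.

\begin{defi}
A weight $h$ is excessive if $\Phi(h)\le h$, and invariant if $\Phi(h)=h$.
\end{defi}

The kernel of an excessive weight is stable under every $V_i^*$, so its support is an enclosure. If a form $h$ is supported in an enclosure $\V$, then so is $\Phi(h)$, and it agrees with $\Phi_{|\V}(h)$. We identify weights on $\V$ with weights supported in $\V$.

We will use three standard facts.
\begin{itemize}
\item[(F1)] If forms $h_n$ increase pointwise to $h$, then $(s+h_n)^{-1}\to(s+h)^{-1}$ strongly (\cite{Si}). If they are all weights with the same support, it follows that $h_n^{it}\to h^{it}$ strongly.
\item[(F2)] If $h$ is a weight and $P$ is a projection with $h[P\xi]\le h[\xi]$ for all $\xi$, then $P$ commutes with $h$. Indeed, $P$ is a contractive idempotent on the Hilbert space $\dom h$ with its graph norm, and so is self-adjoint there.
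\item[(F3)] Let $h$ be a faithful weight and let $a,W$ be bounded. Then $Wh^{1/2}\subset h^{1/2}a$ if and only if $t\mapsto h^{it}ah^{-it}$ has a bounded, weakly continuous extension to the strip $-\frac12\le\mathrm{Im}\,t\le0$ which is analytic inside and equals $W$ at $-i/2$ (\cite[9.24]{SZ}).
\end{itemize}

The minimum of two functions will be replaced by the parallel sum (see \cite{AT}). For a form $h$ and a bounded $b\ge0$, it is defined by
\[ (h:b)[\xi]=\inf_{\zeta\in\H}\big(h[\zeta]+b[\xi-\zeta]\big). \]
This is a bounded nonnegative operator, smaller than $h$ and $b$, and increasing in both. Using $V_i\zeta$ as a trial vector for $V_i\xi$ gives
\begin{equation}\label{eq_transformer}
\Phi^*(h:b)\le\Phi^*(h):\Phi^*(b).
\end{equation}
For a scalar $b=s>0$, the infimum is attained at $\zeta=s(s+h)^{-1}\xi$, and $h:s=s-s^2(s+h)^{-1}$. If $b$ is invertible and $h_n\uparrow h$, then $h_n:b\uparrow h:b$, by (F1) applied with the scalar product $\braket\cdot{b\,\cdot}$.

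\section{Recurrence and enclosures}\label{sec_recurrence}

Up to and including Corollary \ref{coro_E}, $\Phi$ may be a subchannel. For bounded $x\ge0$ and $0<r\le1$, consider the form
\[ U_r(x)=\sum_{n\ge0}r^n\Phi^{*n}(x)=x+r\Phi^*(U_r(x)). \]
For a vector $\xi$ we abbreviate $U(\xi)=U_1(\ketbra\xi\xi)$, so that
\begin{equation}\label{eq_potential}
U(\xi)[\eta]=\sum_w|\braket\xi{V_w\eta}|^2.
\end{equation}

\begin{defi}
A vector $\xi$ is summable if $U(\xi)$ is bounded. The transient space $\T$ is the closure of the space of summable vectors, and the recurrent space is $\R=\T^\perp$. We call $\Phi$ recurrent if $\T=\{0\}$.
\end{defi}

These are the usual notions (see \cite[Section 4]{GK}). Note that the space called $\R$ in \cite{CP} is our $\R_+$. If $\xi$ is summable then so is $V_i^*\xi$, hence $\R$ is an enclosure. If $\rho$ is an invariant state and $\xi$ is summable, then $\sum_{n\geq 0}\rho[\xi]=\tr(\rho\,U(\xi))<\infty$, hence $\R_+\subset\R$. Finally, for bounded $b\ge0$, a telescoping sum shows that
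\begin{equation}\label{eq_telescope}
\ketbra\xi\xi\le b-\Phi^*(b)\quad\Longrightarrow\quad\xi\mbox{ is summable}.
\end{equation}

The next lemma is our main technical tool. Truncating a potential by its resolvent is an idea from \cite{FR}, and point 2 is a version of the principle of masses of classical potential theory.

\begin{lemme}\label{lemme_mass}
Let $x,b\ge0$ be bounded, with $b$ invertible and $\Phi^*(b)\le b$. For $0<r\le1$ put $Z=U_r(x):b$ and $z=Z-r\Phi^*(Z)$. Then:
\begin{enumerate}
\item $z\ge0$, and if $b=s$ is a scalar then $z\ge RxR$, where $R=s(s+U_r(x))^{-1}$;
\item $h(z)\le h(x)$ for every excessive weight $h$.
\end{enumerate}
\end{lemme}

\pre
Write $U=U_r(x)$. By \eqref{eq_transformer}, $r\Phi^*(Z)\le(r\Phi^*(U)):b\le Z$. If $b=s$, the trial vector $R\eta$ gives
\[ r\Phi^*(Z)[\eta]\le r\Phi^*(U)[R\eta]+s\|\eta-R\eta\|^2=Z[\eta]-x[R\eta], \]
which proves point 1.

For point 2, assume $h(x)<\infty$ and first let $r<1$. Then $U$ is bounded and $h(U)\le h(x)/(1-r)$. The operator $D=U-Z\ge0$ satisfies $h(D)<\infty$ and $z+D=x+r\Phi^*(D)$. Therefore $h(z)+h(D)\le h(x)+h(D)$, as required. As $r\uparrow1$, $Z$ increases to its value at $r=1$, because $b$ is invertible. So $z$ converges weakly, and the case $r=1$ follows by lower semicontinuity.
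\fin

\begin{coro}\label{coro_E}
Let $E_\xi$ be the projection on the closure of $\dom U(\xi)$. Then $E_\xi\xi\in\T$, and $h[E_\xi\xi]\le h[\xi]$ for every excessive weight $h$. In particular, if $\Phi$ is recurrent and $U(\xi)[\eta]<\infty$, then $\braket\xi\eta=0$.
\end{coro}

\pre
By Lemma \ref{lemme_mass} and \eqref{eq_telescope}, the vector $\xi_s=s(s+U(\xi))^{-1}\xi$ is summable and $h[\xi_s]\le h[\xi]$. It converges to $E_\xi\xi$ as $s\to\infty$.
\fin

From now on $\Phi$ is a channel. We denote by $\A$ the von Neumann algebra on $\R$ generated by the operators $V_{i|\R}$, and by $\F$ its commutant in $\B(\R)$. The following result is known (\cite{CG}, \cite{Gi}; see also \cite{GK}), and we recall its short proof.

\begin{prop}\label{prop_F}
The algebra $\F$ is the set of fixed points of $(\Phi_{|\R})^*$. Its projections are exactly the projections on enclosures contained in $\R$.
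\end{prop}

\pre
If $\xi\in\R$ is summable for $\Phi_{|\R}$, then $\xi=E_\xi\xi\in\T$, so $\xi=0$. Thus $\Phi_{|\R}$ is recurrent, and we may assume $\H=\R$. By \eqref{eq_telescope}, every bounded $b\ge0$ with $\Phi^*(b)\le b$ is then fixed. This applies to $b=1-P_\V$ when $\V$ is an enclosure. By the Kadison--Schwarz inequality it also applies to $b=\|X\|^2-X^*X$ when $X$ is fixed. In that case
\[ \sum_i[X,V_i]^*[X,V_i]=\Phi^*(X^*X)-X^*X=0. \]
The same holds for $X^*$, so $X\in\F$. The converse statements are clear.
\fin

Girotti asks in \cite[Section 3]{Gi} whether the projection on an arbitrary enclosure commutes with the projections on $\T$, $\R_0$ and $\R_+$. He obtains this when $\R$ is absorbing. No assumption is needed:

\begin{prop}\label{prop_enclosures}
Every enclosure $\V$ satisfies
\[ \V=(\V\cap\T)\oplus(\V\cap\R_0)\oplus(\V\cap\R_+), \]
and the transient space of $\Phi_{|\V}$ is $\V\cap\T$.
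\end{prop}

\pre
Let $\T_\V$ be the transient space of $\Phi_{|\V}$. By \eqref{eq_potential}, $U(\xi)$ and $U(P_\V\xi)$ agree on $\V$, so $P_\V\T\subset\T_\V$. If $\xi\in\V$ is summable for $\Phi_{|\V}$, then $\xi=E_\xi\xi\in\T$. Hence $P_\V\T\subset\T_\V\subset\V\cap\T$. These three spaces are therefore equal, and $P_\V$ commutes with $P_\T$.

The projection on the enclosure $\V\cap\R$ belongs to $\F$. Conjugation by a unitary of $\F$ preserves the set of invariant states, so $P_{\R_+}$ commutes with $\F$. This gives the remaining splitting.
\fin

\section{Excessive weights and the transient space}\label{sec_transient}

An invariant state vanishes on $\T$. An invariant weight need not, as the counting measure of a transient random walk shows. What remains true is that it has no off-diagonal terms between $\T$ and $\R$.

\begin{prop}\label{prop_split}
Every excessive weight $h$ commutes with $P_\T$.
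\end{prop}

\pre
By Proposition \ref{prop_enclosures} we may restrict $\Phi$ to the support of $h$, and so assume that $h$ is faithful. Fix $\xi\in\dom h$ and write $E=E_\xi$. Let $b$ be as in Lemma \ref{lemme_mass}. As $\delta\downarrow0$, the operators $(\delta U(\xi)):b$ decrease to the operator $b_E$ given by
\[ b_E[\eta]=\inf_{\zeta\in E\H}b[\eta-\zeta]. \]
Apply Lemma \ref{lemme_mass} with $x=\delta\ketbra\xi\xi$ and $r=1$, and let $\delta\downarrow0$. We find that $b_E-\Phi^*(b_E)\ge0$ and $h(b_E-\Phi^*(b_E))=0$. Since $h$ is faithful,
\begin{equation}\label{eq_bE}
\Phi^*(b_E)=b_E.
\end{equation}

For $b=1$ we have $b_E=1-E$. So $E$ and $1-E$ are fixed by $\Phi^*$, which implies that $E$ commutes with every $V_i$.

Now let $\tau$ be summable and put $\tau'=(1-E)\tau$. By \eqref{eq_potential}, $Y=U(\tau')$ is bounded and $YE=0$. For $b=1+Y$ we then have $b_E=1-E+Y$, and \eqref{eq_bE} gives $\ketbra{\tau'}{\tau'}=Y-\Phi^*(Y)=0$. This proves $\T\subset E\H$.

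Since $E\xi\in\T$, we obtain $P_\T\xi=P_\T E\xi=E\xi$. By Corollary \ref{coro_E}, $h[P_\T\xi]\le h[\xi]$. This holds for every $\xi\in\dom h$, and (F2) concludes.
\fin

\section{Invariant weights of recurrent quantum channels}\label{sec_invariant}

We now study the recurrent block. Our first tool is time reversal with respect to a weight, in the spirit of \cite{AC} and \cite{Pe}. If $h$ is a faithful excessive weight, the relations
\begin{equation}\label{eq_W}
W_i\,h^{1/2}\xi=h^{1/2}V_i^*\xi\qquad(\xi\in\dom h)
\end{equation}
define bounded operators with $\sum_iW_i^*W_i\le1$, and so a subchannel $\Psi(\rho)=\sum_iW_i\rho W_i^*$. Taking adjoints in \eqref{eq_W} shows that $W_i^*$ preserves $\dom h$ and that $h^{1/2}W_i^*=V_ih^{1/2}$ there. Hence $h$ is excessive for $\Psi$ as well.

\begin{prop}\label{prop_approx}
Let $\Phi$ be recurrent, let $h$ be an excessive weight and let $\eps>0$. There exist nonnegative trace-class operators $(h_r)_{0<r<1}$, with the same support as $h$, such that
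\[ h_r\uparrow h\ \mbox{ as }r\uparrow1,\qquad r\Phi(h_r)\le h_r,\qquad(1-r)\,\tr\,h_r\le\eps. \]
\end{prop}

\pre
By Proposition \ref{prop_enclosures} we may assume that $h$ is faithful. Choose a sequence $(\eta_j)$ whose linear span is a core for $h^{1/2}$, scaled so that $\sum_j\|\eta_j\|^2\le1$ and $\sum_jh[\eta_j]\le\eps$. Put $y=\sum_j\ketbra{\eta_j}{\eta_j}$ and, for $0<r\le1$,
\[ Y_r=\sum_{n\ge0}r^n\Psi^{*n}(y),\qquad R_r=(1+Y_r)^{-1},\qquad c_r=Y_r:1=1-R_r. \]
Lemma \ref{lemme_mass}, applied to $\Psi$, gives
\begin{equation}\label{eq_cr}
\ketbra{R_r\eta_j}{R_r\eta_j}\le c_r-r\Psi^*(c_r),\qquad h[R_r\eta_j]\le\eps.
\end{equation}

We first show that $R_1=0$. By \eqref{eq_cr} and \eqref{eq_telescope}, the vector $\zeta=R_1\eta_j$ lies in $\dom h$ and is summable for $\Psi$. For $\xi\in\dom h$, relation \eqref{eq_W} yields, after reversing the words,
\[ U(\xi)[h^{1/2}\zeta]=\sum_w|\braket{h^{1/2}V_w^*\xi}\zeta|^2=\sum_w|\braket{W_wh^{1/2}\xi}\zeta|^2<\infty. \]
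Since $\Phi$ is recurrent, Corollary \ref{coro_E} gives $\braket\xi{h^{1/2}\zeta}=0$. So $\zeta=0$. The $\eta_j$ are total, hence $R_1=0$, and by (F1) $R_r\to0$ strongly as $r\uparrow1$.

Next we define $h_r$. For $r<1$ we have $h(c_r)\le h(Y_r)\le\eps/(1-r)$. The closed operator $B_r=h^{1/2}c_r^{1/2}$ is therefore everywhere defined and Hilbert--Schmidt, and $h_r=B_rB_r^*$ has trace $h(c_r)\le\eps/(1-r)$. Moreover,
\[ h_r[\xi]=c_r[h^{1/2}\xi]\qquad(\xi\in\dom h). \]
As $\dom h$ is dense, this formula shows that $h_r$ increases with $r$ and that $h_r\le h$. Together with \eqref{eq_W} and \eqref{eq_cr} it gives $r\Phi(h_r)\le h_r$. From $c_r\ge y:1\ge y/2$ we get $2h_r\ge\ketbra{h^{1/2}\eta_j}{h^{1/2}\eta_j}$. The vectors $h^{1/2}\eta_j$ are total, so $h_r$ is faithful.

It remains to prove that $h[\xi]\le C$ whenever $\xi\in\H$ and $C=\sup_rh_r[\xi]$ is finite. Let $\eta$ be in the span of the $\eta_j$. The vectors $h^{1/2}R_r\eta$ are bounded by \eqref{eq_cr}, and $R_r\eta\to0$, so they converge weakly to zero. Therefore
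\[ |\braket\xi{h^{1/2}\eta}|^2=\lim_{r\uparrow1}|\braket\xi{h^{1/2}c_r\eta}|^2=\lim_{r\uparrow1}|\braket{B_r^*\xi}{c_r^{1/2}\eta}|^2\le C\|\eta\|^2. \]
Since $\eta$ ranges over a core of the self-adjoint operator $h^{1/2}$, we conclude that $\xi\in\dom h$ and $h[\xi]\le C$.
\fin

\begin{coro}\label{coro_invariant}
Every excessive weight of a recurrent channel is invariant.
\end{coro}

\pre
The operator $h_r-r\Phi(h_r)$ is nonnegative with trace at most $\eps$. So $h_r\le\Phi(h)+\eps$. Let $r\uparrow1$ and then $\eps\downarrow0$.
\fin

For a recurrent Markov chain, the ratio of two invariant measures is constant on each class. The next result is the quantum version, with the Connes cocycle in place of the ratio. For states it is contained in Petz's theory of sufficiency (\cite{Pe}), and the first half of the proof is a quantitative form of his resolvent argument.

\begin{prop}\label{prop_cocycle}
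If $h$ and $k$ are invariant weights of a recurrent channel, then $k^{it}h^{-it}\in\F$ for all $t\in\rr$.
\end{prop}

\pre
The function $v\mapsto\frac2{2+\e^v}-\frac1{1+\e^v}$ is a nonzero Schwartz function with exponential decay. It can thus be written as $\int f(t)\e^{itv}\,dt$, with $f$ integrable, real analytic and not identically zero. For $\lambda>0$ and any two weights, put
\[ X(h,k)=\int_\rr f(t)\,\lambda^{-it}\,k^{it}h^{-it}\,dt,\qquad D(h,k)=\Phi^*(X(h,k))-X(h,k). \]

We first claim that, if $h,k\ge0$ are trace-class with $r\Phi(h)\le h$ and $r\Phi(k)\le k$ for some $r\in(0,1)$, then
\begin{equation}\label{eq_estimate}
\|D(h,k)\,h^{1/2}\|_2^2\le4\,(r^{-1}-1)\,\tr\,h,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The support of $h$ is an enclosure, so $P_h\in\F$ and $\Phi^*$ preserves $\B(\H)P_h$. Let $\mathcal K$ be the space of Hilbert--Schmidt operators $\psi$ with $\psi=\psi P_h$. Take an orthonormal basis $(e_j)$ of $P_h\H$ with $he_j=\mu_je_j$, and an orthonormal basis $(e'_l)$ of $\H$ with $ke'_l=\nu_le'_l$. Let $\Delta$ be the self-adjoint operator on $\mathcal K$ with eigenvectors $\ketbra{e'_l}{e_j}$ and eigenvalues $\nu_l/\mu_j$. The vectors $Yh^{1/2}$, $Y\in\B(\H)P_h$, form a core for $\Delta^{1/2}$, and $\Delta^{1/2}(Yh^{1/2})=k^{1/2}Y$. The Kadison--Schwarz inequality gives
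\[ \|\Phi^*(Y)h^{1/2}\|_2^2\le r^{-1}\|Yh^{1/2}\|_2^2,\qquad\|k^{1/2}\Phi^*(Y)\|_2^2\le r^{-1}\|k^{1/2}Y\|_2^2. \]
So $S(Yh^{1/2})=\Phi^*(Y)h^{1/2}$ defines a bounded operator on $\mathcal K$ which fixes $h^{1/2}$, and the functional
\[ J(\psi)=\lambda\|h^{1/2}-\psi\|_2^2+\|\Delta^{1/2}\psi\|_2^2 \]
satisfies $J(S\psi)\le r^{-1}J(\psi)$, first on the core and then on all of $\mathcal K$. The minimum of $J$ is attained at $\psi_\lambda=\lambda(\lambda+\Delta)^{-1}h^{1/2}$, and $J(\psi)\ge J(\psi_\lambda)+\lambda\|\psi-\psi_\lambda\|_2^2$. Since $J(\psi_\lambda)\le J(0)=\lambda\,\tr\,h$, we get
\[ \|S\psi_\lambda-\psi_\lambda\|_2^2\le\lambda^{-1}\big(J(S\psi_\lambda)-J(\psi_\lambda)\big)\le(r^{-1}-1)\,\tr\,h. \]
Comparing matrix elements shows that $\psi_{2\lambda}-\psi_\lambda=X(h,k)h^{1/2}$, and \eqref{eq_estimate} follows.

Now let $h,k$ be invariant weights. Fix $\eps>0$, take $h_r,k_r$ from Proposition \ref{prop_approx}, and write $D=D(h,k)$ and $D_r=D(h_r,k_r)$. By (F1) and dominated convergence, $X(h_r,k_r)\to X(h,k)$ strongly and boundedly. Hence $D_r\to D$ weakly. For fixed $r_0<1$, monotonicity of $h_r$ and \eqref{eq_estimate} give
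\[ h_{r_0}(D^*D)\le\liminf_{r\uparrow1}\|D_rh_{r_0}^{1/2}\|_2^2\le\liminf_{r\uparrow1}\|D_rh_r^{1/2}\|_2^2\le4\eps. \]
Letting $r_0\uparrow1$ yields $h(D^*D)\le4\eps$. As $D$ does not depend on $\eps$, we have $h(D^*D)=0$, and so $D=DP_h=0$. This holds for every $\lambda>0$. By injectivity of the Fourier transform,
\[ f(t)\,\big(\Phi^*(k^{it}h^{-it})-k^{it}h^{-it}\big)=0\qquad(t\in\rr). \]
The zeros of $f$ are isolated, so continuity and Proposition \ref{prop_F} finish the proof.
\fin

\begin{coro}\label{coro_unique}
An irreducible channel is recurrent if and only if it has at most one nonzero excessive weight, up to a scalar. Such a weight is then faithful and invariant.
\end{coro}

\pre
Let $\Phi$ be recurrent, so that $\F=\cc$. Two nonzero excessive weights $h,k$ are faithful by irreducibility, and invariant by Corollary \ref{coro_invariant}. By Proposition \ref{prop_cocycle}, $k^{it}h^{-it}$ is a scalar. It is then a continuous character $c^{it}$ of $\rr$, and $k=ch$.

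If $\Phi$ is not recurrent, then $\T=\H$ and $\dim\H=\infty$. For any state $\rho$, the form $G=\sum_n\Phi^n(\rho)$ is finite on summable vectors, so it is a weight, and $G=\rho+\Phi(G)$. Distinct states give non-proportional excessive weights.
\fin

Unlike uniqueness, existence can fail (Example \ref{ex_none}). It holds under a compactness condition.

\begin{prop}\label{prop_existence}
Let $\Phi$ be irreducible and recurrent. If some finite linear combination $K$ of the operators $V_w$ is compact and nonzero, then $\Phi$ has a nonzero invariant weight.
\end{prop}

\pre
We use the compactness of $\Gamma$-convergence (\cite[Proposition 8.1, Theorems 8.5 and 11.10]{DM}). It says that every sequence of forms has a subsequence $(g_n)$ for which there is a form $h$ with the following property: $h[\eta]\le\liminf g_n[\eta_n]$ whenever $\eta_n\to\eta$ in norm, and every $\eta$ is the limit of some sequence with $g_n[\eta_n]\to h[\eta]$.

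Fix a faithful state $\rho$, a unit vector $\xi$, and numbers $r_n\uparrow1$ in $[\frac12,1)$. Let $g_n$ be the positive multiple of $\sum_mr_n^m\Phi^m(\rho)$ for which $\zeta_n=(1+g_n)^{-1}\xi$ satisfies $\braket\xi{\zeta_n}=\frac12$. Then
\[ r_n\Phi(g_n)\le g_n,\qquad g_n[\zeta_n]\le(g_n:1)[\xi]=\tfrac12. \]
Pass to a subsequence along which $g_n$ has a $\Gamma$-limit $h$ and $\zeta_n$ has a weak limit $\zeta$, necessarily nonzero. If $\eta_n\to\eta$ and $g_n[\eta_n]\to h[\eta]$, Fatou's lemma gives
\[ \Phi(h)[\eta]\le\liminf\Phi(g_n)[\eta_n]\le h[\eta]. \]
For $\eta=\xi$, the inequality $g_n[\eta_n]+\|\xi-\eta_n\|^2\ge\frac12$ gives $h[\xi]\ge\frac12$. So $h\ne0$.

By irreducibility the vectors $V_w^*\zeta$ are total, so $L\zeta\ne0$ for some $L=K^*V_w^*$. Since $L$ is a polynomial in the $V_i^*$ and $g_n[V_i^*\eta]\le2g_n[\eta]$, the sequence $g_n[L\zeta_n]$ is bounded. Since $L$ is compact, $L\zeta_n\to L\zeta$ in norm. Hence $L\zeta\in\dom h$. The space $\dom h$ is thus nonzero and stable under all $V_i^*$, so it is dense. Therefore $h$ is an excessive weight, and Corollary \ref{coro_invariant} applies.
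\fin

\section{Decompositions of quantum channels and invariant weights}\label{sec_main}

We can now describe all invariant weights of the recurrent part at once. If $h$ is an invariant weight supported in $\R$, then $P_h\in\F$. We write $Q_h$ for the central support of $P_h$, that is, the projection on the closed span of $\F P_h\R$. Recall that $a\mapsto aP_h$ is an isomorphism from $\A Q_h$ onto $\A P_h$, and that the commutant of $\A P_h$ on $P_h\R$ is $P_h\F P_h$. By a flow we mean a $\sigma$-weakly continuous one-parameter group of $*$-automorphisms.

\begin{lemme}\label{lemme_flows}
Let $h$ and $k$ be invariant weights supported in $\R$.
\begin{enumerate}
\item One has $h^{it}\F h^{-it}\subset\F$, and there is a unique flow $\sigma^h$ on $\A Q_h$ such that $h^{it}a=\sigma^h_t(aQ_h)h^{it}$ for all $a\in\A$ and $t\in\rr$.
\item The flows $\sigma^h$ and $\sigma^k$ fix $Q_hQ_k$ and agree on $\A Q_hQ_k$.
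\end{enumerate}
\end{lemme}

\pre
For a unitary $u\in\F$ the weight $uku^*$ is invariant, so $h^{-it}uk^{it}u^*\in\F$ by Proposition \ref{prop_cocycle}. By linearity,
\begin{equation}\label{eq_normal}
h^{-it}\F k^{it}\subset\F\qquad(t\in\rr).
\end{equation}
For $k=h$, this shows that the unitary group $h^{it}$ on $P_h\R$ normalizes $P_h\F P_h$, and hence its commutant $\A P_h\simeq\A Q_h$. This is point 1.

For $a\in\A$ put $d=\sigma_t^h(aQ_h)-\sigma_t^k(aQ_k)\in\A$. For $X\in\F$, point 1 and \eqref{eq_normal} give
\[ 0=[a,h^{-it}Xk^{it}]=h^{-it}\,d\,Xk^{it}. \]
Thus $dP_hXP_k=0$ for all $X\in\F$. It follows that $dP_hQ_k=0$, and then that $dQ_hQ_k=0$. The choice $a=Q_h$ gives $\sigma^k_t(Q_hQ_k)\ge Q_hQ_k$ for all $t$, which forces equality. By symmetry $\sigma^h$ also fixes $Q_hQ_k$, and $dQ_hQ_k=0$ now gives point 2.
\fin

Let $Q$ be the projection on the closed span of the supports of all invariant weights supported in $\R$. Our main result is the following.

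\begin{theo}\label{theo_flow}
Let $\Phi$ be a quantum channel on a separable Hilbert space. The projection $Q$ is central in $\A$, and there is a unique flow $\sigma$ on $\A Q$ with the following property. A weight $h$ is excessive (respectively invariant) if and only if $h=h_\T\oplus h_\R$, where
\begin{enumerate}
\item $h_\T$ is an excessive (respectively invariant) weight supported in $\T$,
\item $h_\R$ is a weight on $\R$ such that
\begin{equation}\label{eq_main}
h_\R^{it}\,a=\sigma_t(aQ)\,h_\R^{it}\qquad\mbox{for all }a\in\A,\ t\in\rr.
\end{equation}
\end{enumerate}
In both cases $h_\R$ is invariant.
\end{theo}

\pre
Assume first that $\H=\R$. Take a maximal family of nonzero invariant weights with mutually orthogonal central supports. It is at most countable, and its direct sum $g$ is an invariant weight (zero if the family is empty).

Let $k$ be any invariant weight. By Lemma \ref{lemme_flows}, the central projection $P=Q_k(1-Q_g)$ is fixed by $\sigma^k$, so it commutes with $k$. Then $kP$ is an invariant weight with central support $P$, and maximality gives $P=0$. So $Q_k\le Q_g$ for all $k$. The supports of the invariant weights $ugu^*$, for $u$ unitary in $\F$, span the range of $Q_g$. Hence $Q=Q_g$. We put $\sigma=\sigma^g$. By Lemma \ref{lemme_flows} every invariant weight satisfies \eqref{eq_main}, and \eqref{eq_main} for $g$ determines $\sigma$.

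Conversely, let a weight $k$ satisfy \eqref{eq_main}. Taking $t=0$ shows that $P_k\le Q$ and $P_k\in\F$. So $\pi(aP_g)=aP_k$ defines a normal unital $*$-homomorphism from $\A P_g$ to $\A P_k$, and by \eqref{eq_main}
\[ \pi(g^{it}V_i^*g^{-it})=k^{it}V_i^*k^{-it}. \]
Let $W_i$ be the operators \eqref{eq_W} associated with $g$ on its support. By (F3), $t\mapsto g^{it}V_i^*g^{-it}$ extends to the strip, with value $W_i$ at $-i/2$. The extension commutes with $P_g\F P_g$ by uniqueness of analytic continuation, so its values lie in $\A P_g$. We compose it with $\pi$ and use (F3) on the support of $k$. This gives $\pi(W_i)k^{1/2}\subset k^{1/2}V_i^*$. Since $\sum_i\pi(W_i)^*\pi(W_i)\le P_k$, the weight $k$ is excessive. By Corollary \ref{coro_invariant}, excessive and invariant weights coincide, and the theorem is proved when $\H=\R$.

In general, let $h$ be excessive. By Proposition \ref{prop_split}, $h=h_\T\oplus h_\R$ with $h_\T[\xi]=h[P_\T\xi]$ and $h_\R[\xi]=h[P_\R\xi]$. Since $\Phi(h_\R)$ is supported in $\R$,
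\[ \Phi(h_\R)[\xi]=\Phi(h_\R)[P_\R\xi]\le\Phi(h)[P_\R\xi]\le h_\R[\xi]. \]
By the first part, $h_\R$ is invariant and satisfies \eqref{eq_main}. Consequently
\begin{equation}\label{eq_sum}
\Phi(h)=\Phi(h_\T)+h_\R,
\end{equation}
and so $\Phi(h_\T)[\xi]\le h_\T[\xi]$ for $\xi\in\dom h$. This inequality extends to $\xi\in\dom h_\T$: approximate $P_\R\xi$ by vectors of $\R\cap\dom h$, and use lower semicontinuity. Thus $h_\T$ is excessive, and in particular $\Phi(h_\T)$ is supported in $\T$. Evaluating \eqref{eq_sum} on $\T$ shows that $h_\T$ is invariant if $h$ is. The converse implications follow from the additivity of $\Phi$.
\fin

Relation \eqref{eq_main} can be solved explicitly wherever minimal enclosures exist. By Proposition \ref{prop_F}, the minimal enclosures in $\R$ are the ranges of the minimal projections of $\F$. Their closed span is the range of a central projection, on which $\F$ is a direct sum of type I factors. We obtain
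\begin{equation}\label{eq_dec}
\H=\T\oplus\R_c\oplus\bigoplus_{\beta\in B}\M_\beta\otimes\V_\beta,
\end{equation}
where $B$ is at most countable and $\R_c$ is an enclosure containing no minimal enclosure. On $\M_\beta\otimes\V_\beta$ the algebra $\A$ acts as $1\otimes\B(\V_\beta)$, and $V_i=1\otimes V_{i,\beta}$, where the $V_{i,\beta}$ define an irreducible recurrent channel $\Phi_\beta$. Let $h_\beta$ be a nonzero invariant weight of $\Phi_\beta$ if there is one, and $h_\beta=0$ otherwise. By Corollary \ref{coro_unique} it is unique up to a scalar.

\begin{theo}\label{theo_blocks}
In the decomposition \eqref{eq_dec}, the excessive (respectively invariant) weights of $\Phi$ are exactly the weights
\begin{equation}\label{eq_blocks}
h=h_\T\oplus h_c\oplus\bigoplus_{\beta\in B}a_\beta\otimes h_\beta,
\end{equation}
where $h_\T$ is as in Theorem \ref{theo_flow}, $h_c$ is a solution of \eqref{eq_main} supported in $\R_c$, and each $a_\beta$ is an arbitrary weight on $\M_\beta$. In addition:
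\begin{enumerate}
\item if $h$ is a compact operator, then $h_c=0$;
\item if $h$ is trace-class, then also $h_\T=0$.
\end{enumerate}
\end{theo}

\pre
The projection $Q_\beta$ on $\M_\beta\otimes\V_\beta$ is a minimal central projection of $\A$. If $Q_\beta Q=0$, then $h_\beta=0$ and every solution of \eqref{eq_main} vanishes on this block. Otherwise $Q_\beta\le Q$. Then $\sigma_t(Q_\beta)$ is equal or orthogonal to $Q_\beta$, and by continuity it is equal. So the solutions of \eqref{eq_main} commute with every $Q_\beta$, and the relation can be solved block by block.

Let $Q_\beta\le Q$. Every flow on $\B(\V_\beta)$ is implemented by a unitary group (\cite[Example 3.2.35]{BR}). So $\sigma_t$ is conjugation by $1\otimes g_\beta^{it}$ on $\A Q_\beta$, for some faithful weight $g_\beta$ on $\V_\beta$. For a weight $k$ on this block, \eqref{eq_main} says that $(1\otimes g_\beta^{-it})k^{it}$ commutes with $1\otimes\B(\V_\beta)$. Equivalently, $k^{it}=u_t\otimes g_\beta^{it}$, where $(u_t)$ is a continuous unitary group on a subspace of $\M_\beta$. By Stone's theorem this means $k=a_\beta\otimes g_\beta$. Choosing $a_\beta$ of rank one shows that $g_\beta$ is invariant for $\Phi_\beta$, so it is a multiple of $h_\beta$. This proves \eqref{eq_blocks}.

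For point 1 we use a spectral argument of Borchers--Arveson type (see \cite[Theorem 3.2.46]{BR}). Suppose that $k=h_c$ is compact and nonzero, and normalize it so that $\|k\|=1$. We restrict $\Phi$ to the support of $k$, which replaces $\A$ and $\F$ by $\A P_k$ and $P_k\F P_k$. Let $E$ be the projection on $\ker(1-k)$, which is nonzero and of finite rank. Take $\xi,\eta\in E\H$, $a\in\A$ and $X\in\F$. Since $k^{it}Xk^{-it}\in\F$ commutes with $a^*$,
\[ \braket{a\xi}{k^{it}X\eta}=\braket{X^*\xi}{k^{-it}a^*\eta}. \]
The left side is the Fourier transform of a measure on $(-\infty,0]$, and the right side that of a measure on $[0,\infty)$. This measure is therefore concentrated at $0$, and $\braket{a\xi}{X\eta}=\braket{a\xi}{EX\eta}$. Let $p\in\F$ and $q\in\A$ be the projections on the closed spans of $\A E\H$ and $\F E\H$. We have just shown that $pq=pEq=E$. So $X\mapsto Xq$ is a nonzero normal $*$-homomorphism from $p\F p$ into the finite-dimensional algebra $\B(E\H)$. Then $p\F p$ has a finite-dimensional direct summand, and hence a minimal projection. Its range is a minimal enclosure in $\R_c$, a contradiction.

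For point 2, an excessive trace-class operator is invariant because $\Phi$ preserves the trace. It is therefore supported in $\R_+\subset\R$.
\fin

\begin{remark}
A nonzero product $a_\beta\otimes h_\beta$ is trace-class only if both factors are. So $\R_+$ is the sum of the blocks with $0<\tr\,h_\beta<\infty$, and the invariant states are the normalized sums $\bigoplus a_\beta\otimes h_\beta$ over these blocks. After a choice of orthonormal basis in each $\M_\beta$, this is Proposition 7.1 and Theorem 7.2 of \cite{CP}. The space $\R_0$ consists of $\R_c$, the blocks with $\tr\,h_\beta=\infty$, and the blocks with $h_\beta=0$.
\end{remark}

\section{Examples}\label{sec_examples}

\begin{example} (Markov chains and open quantum walks)
An open quantum walk (\cite{APSS}) is a channel on $\bigoplus_j\mathfrak h_j$ with Kraus operators $L_{i,j}\otimes\ketbra ij$, where $L_{i,j}$ maps $\mathfrak h_j$ to $\mathfrak h_i$. If some $\mathfrak h_j$ has finite nonzero dimension, then some Kraus operator is nonzero and of finite rank. By Corollary \ref{coro_unique} and Proposition \ref{prop_existence}, every irreducible recurrent walk of this kind has exactly one nonzero invariant weight up to a scalar. When all $\mathfrak h_j$ equal $\cc$, the invariant weights are the invariant $\sigma$-finite measures of a Markov chain, and we recover Derman's theorem.
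\end{example}

The remaining examples use one construction, modelled on the classical recurrent random walks on increasing unions of finite groups (see \textit{e.g.} \cite{BW}).

\begin{lemme}\label{lemme_construction}
Let $(\Phi_n)_{n\ge1}$ be channels with $\Phi_n\Phi_m=\Phi_{\max(n,m)}$. Assume that the Kraus operators of $\Phi_n$ span a finite-dimensional $*$-algebra $\A_n$ containing $1$. Then there are $p_n>0$ with sum one such that $\Phi=\sum_np_n\Phi_n$ is recurrent. For this channel, $\A=(\bigcup_n\A_n)''$.
\end{lemme}

\pre
The identity is a linear combination of Kraus operators of $\Phi_n$. By the Cauchy--Schwarz inequality there is $C_n\ge1$ such that $x\le C_n\Phi_n^*(x)$ for all $x\ge0$. Define $s_n\uparrow1$ by $s_0=0$ and $(1-s_n)^{-1}=1+C_1+\cdots+C_n$, and let $p_n=s_n-s_{n-1}$. Then $\Phi^m=\sum_n(s_n^m-s_{n-1}^m)\Phi_n$ for $m\ge1$, so
\[ \sum_{m\ge1}\Phi^{*m}(x)=\sum_{n\ge1}C_n\Phi_n^*(x)\ge\sum_{n\ge1}x. \]
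Hence no nonzero vector is summable. The last statement is clear.
\fin

For a positive recurrent channel $\F$ is atomic. For a recurrent one it is injective, as noted in \cite{Gi}. There is no other restriction. (Fixed point spaces of channels with Kraus operators in a given finite von Neumann algebra are studied, from the viewpoint of Poisson boundaries, in \cite{DP}.)

\begin{prop}\label{prop_injective}
A von Neumann algebra $\M$ on $\H$ is the fixed point algebra $\F$ of a recurrent channel on $\H$ if and only if it is injective.
\end{prop}

\pre
Any pointwise weak-* cluster point of $\frac1n\sum_{m<n}\Phi^{*m}$ is a norm one projection onto $\F$, so $\F$ is injective. Conversely, if $\M$ is injective then so is $\M'$. An injective algebra with separable predual is generated by an increasing sequence of finite-dimensional unital $*$-subalgebras, by Connes' theorem (\cite{Co}; see \cite[Chapter XVI]{Ta} for non-factors). Let $(\A_n)$ be such a sequence for $\M'$, and let $\Phi_n(\rho)=\int u\rho u^*\,du$ be the Haar average over the unitary group of $\A_n$. By Schur orthogonality, $\Phi_n$ has as Kraus operators nonzero multiples of the matrix units of $\A_n$. Lemma \ref{lemme_construction} gives a recurrent channel with $\A=\M'$.
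\fin

For this channel the weight $1$ is invariant, so $Q=1$ and $\sigma$ is trivial. By Theorem \ref{theo_flow}, its invariant weights are the nonnegative self-adjoint operators affiliated with $\M$. Here $\M$ can be a factor of type II or III, and then $\H=\R_c$.

\begin{example}\label{ex_none} (an irreducible recurrent channel with no invariant weight)
Let $\A_n=M_2(\cc)^{\otimes n}$ and $\tau=\mathrm{diag}(\e,1)/(1+\e)$. Let $\gamma_t$ be the automorphism of $\bigcup_n\A_n$ which conjugates each factor by $\tau^{it}$. It is $2\pi$-periodic in $t$. If $b_j$ denotes the matrix $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ in the $j$-th factor and $m_N=\frac1N\sum_{j\le N}b_j$, then
\[ \gamma_t(b_j)=\e^{it}b_j,\qquad\gamma_t(m_N)=\e^{it}m_N. \]
In any unital representation of $\bigcup_n\A_n$ we can write $\H=(\cc^2)^{\otimes n}\otimes\H_n$ and define
\[ \Phi_n(\rho)=\tau^{\otimes n}\otimes\tr_{(\cc^2)^{\otimes n}}\,\rho. \]
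These channels satisfy the assumptions of Lemma \ref{lemme_construction}, which provides a recurrent channel $\Phi$.

Consider the representation on the infinite tensor product $\H_0$ of copies of $\cc^2$ along the vector ${}^t(1,1)/\sqrt2$. It is irreducible, so $\Phi$ is irreducible by Proposition \ref{prop_F}. By the law of large numbers, $m_N\to\frac12$ strongly.

Suppose that $h$ is a nonzero invariant weight. We have $h/C_n\le\Phi_n(h)\le h/p_n$, and $\Phi_n$ commutes with $\Phi$. So $\Phi_n(h)$ is also a nonzero invariant weight, and by Corollary \ref{coro_unique} it is proportional to $h$. Thus $h=\tau^{\otimes n}\otimes h_n$ for every $n$, with $h_n$ a faithful weight on $\H_n$. It follows that $h^{it}m_Nh^{-it}=\e^{it}m_N$. Taking $t=\pi$ and $N\to\infty$ gives $\frac12=-\frac12$.

Blocks with $h_\beta=0$ therefore exist. This has no counterpart for countable Markov chains. It resembles Ornstein's nonsingular transformation with no equivalent $\sigma$-finite invariant measure (\cite{Or}).
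\end{example}

\begin{example} (a flow which moves the centre)
We modify the last example in the manner of the Maharam extension (\cite{Ma}). Represent $\bigcup_n\A_n$ on $\H=L^2(\rr/2\pi\zz;\H_0)$ by $(a\varphi)(\theta)=\gamma_\theta(a)\varphi(\theta)$, and let $\Phi$ be the corresponding recurrent channel. Define a faithful weight by $(h^{it}\varphi)(\theta)=\varphi(\theta+t)$. Then $h^{it}ah^{-it}=\gamma_t(a)$, so $h=\tau^{\otimes n}\otimes h_n$ for every $n$. Hence $h$ is invariant, $Q=1$, and $\sigma_t$ is conjugation by $h^{it}$.

Here $m_N$ converges strongly to multiplication by $\frac12\e^{i\theta}$. So $\A$ contains all multiplications by scalar functions, as well as the constant operators $\e^{-i\theta}\gamma_\theta(b_j)$. It follows that $\F=L^\infty(\rr/2\pi\zz)$. This algebra is the centre of $\A$, and $\sigma$ acts on it by rotations. By Lemma \ref{lemme_flows}, the support of any invariant weight is rotation invariant.

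Thus $\Phi$ has an enclosure for every measurable subset of the circle, and has a faithful invariant weight, but no proper enclosure carries a nonzero invariant weight. In particular, relation \eqref{eq_main} for $h_c$ cannot be replaced by a direct integral of blocks $a\otimes h_\beta$, even when $\F$ is abelian.
\end{example}

\end{document}
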